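# Stable localized pulses near the Townes soliton in the two-dimensional diffractive-diffusive Ginzburg-Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the cubic-quintic Ginzburg-Landau model of a planar waveguide in which Sakaguchi and Malomed observed stable two-dimensional (2D) pulses numerically. We prove that the model, with no term added, has fully localized pulses that are nonlinearly asymptotically stable for an open, unbounded set of parameters. The pulses bifurcate from the unstable Townes soliton when the gain is weak and the dispersion is strong and anomalous. In this regime we find both borders of the stability region: a fold, and an oscillatory instability at a relative distance proportional to the fourth power of the gain. The region is present if the ratio of filtering to gain is below a critical value, and absent above it. Thus arbitrarily weak gain and loss can stabilize a "light bullet" in a medium with pure Kerr refraction.

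## 1. Introduction and formulation of the problem

The cubic-quintic Ginzburg-Landau (GL) equation has served as a model of 2D localized states since Refs. [1,2]. Sakaguchi and Malomed [3] proposed an anisotropic version for an active planar waveguide,

$$iu_z+\tfrac12u_{xx}+\tfrac12(\beta-i)u_{\tau\tau}=-\left[iu+(1-i\gamma_1)|u|^2u+i\gamma_2|u|^4u\right].\tag{1}$$

Here $z$ is the propagation distance, $x$ the transverse coordinate and $\tau$ the reduced time. The coefficients $\beta,\gamma_1,\gamma_2$ measure dispersion, cubic gain and quintic loss. The main finding of Ref. [3], obtained by simulations with gain of order one, was a region of stable pulses localized in both $x$ and $\tau$.

Later work on the stability of 2D pulses has relied on simulations and variational approximations [4,5]. A recent theory of their interactions takes spectral stability as a hypothesis [6]. Rigorous stability analyses exist in one dimension [7,8]. In higher dimensions, standing waves have been constructed for isotropic equations with a single power [9]. We know of no published proof that Eq. (1) has a 2D pulse, stable or not.

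In one dimension, weak gain and loss select a member of a stable family of nonlinear Schrödinger solitons [10]. For Eq. (1) the corresponding family consists of Townes solitons, which are unstable, and there is no quintic refraction to stabilize them. Their weak perturbations are described formally by modulation theory [11]. At first order in the dissipation, the characteristic equation turns out to have the form $\lambda^3=\mathrm{const}$, which always has an unstable root if the constant is nonzero. Our objective is to show that the next terms create a stability region, and to determine it.

Every pair with $\beta>0$ and $\beta\gamma_1>1/4$ can be written as

$$\beta=\frac1{\epsilon f},\qquad \gamma_1=\epsilon\left(1+\frac f4\right),\qquad \epsilon,f>0.\tag{2}$$

The net gain $\epsilon$ will be small, and $f$ is the relative strength of the filtering. We write the propagation constant as $k=1/(\epsilon\eta)$ and set

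$$u=\sqrt k\,e^{ikz}v(t,X,Y),\qquad t=kz,\quad X=\sqrt{2k}\,x,\quad Y=\sqrt{2k/\beta}\,\tau .$$

With $h=k\gamma_2/\epsilon$, Eq. (1) becomes

$$v_t=\mathcal F(v)\equiv i(\Delta v-v+|v|^2v)+\epsilon\mathcal N(v),\tag{3}$$

$$\mathcal N(v)=fv_{YY}-\eta v+(1+f/4)|v|^2v-h|v|^4v .$$

Below, $r^2=X^2+Y^2$, integrals without limits are over the plane, and $\langle v,w\rangle=\mathrm{Re}\int v\bar w$. We also use $\Lambda=1+r\partial_r$ and $\Lambda_Y=\frac12+Y\partial_Y$.

The Townes soliton $Q(r)$ is the positive decaying solution of $\Delta Q-Q+Q^3=0$. It satisfies $Q'<0$ for $r>0$, and $Q'/Q\to-1$. Define

$$N=\int Q^2=\int|\nabla Q|^2=\tfrac12\int Q^4,\qquad V=\int r^2Q^2,\qquad P=\frac1N\int Q^6 .$$

At $\epsilon=0$, the linearization around $Q$ is

$$\mathcal A_0(v_1+iv_2)=L_-v_2-iL_+v_1,\qquad L_-=-\Delta+1-Q^2,\quad L_+=L_--2Q^2 .$$

Such operators act on pairs $(v_1,v_2)$, with $i$ regarded as a real matrix, and are complexified when spectra are discussed. We use two known results.

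**(A)** [12] The kernel of $L_-$ is spanned by $Q$, and that of $L_+$ by $Q_X,Q_Y$. Furthermore,

$$L_+Q=-2Q^3,\qquad L_+\Lambda Q=-2Q,\qquad \langle Q,\Lambda Q\rangle=0 .$$

The radial solution of $L_+\rho=r^2Q$ has $\langle Q,\rho\rangle=V/2$. The generalized kernel of $\mathcal A_0$ is spanned by $iQ,\ \Lambda Q,\ ir^2Q,\ \rho,\ Q_X,\ iXQ,\ Q_Y,\ iYQ$.

**(B)** (Li [13], Theorem 1.1, in dimension two.) The spectrum of $\mathcal A_0$ in $L^2$ is $\{0\}\cup\pm i[1,\infty)$, and $\mathcal A_0$ has no nonzero eigenvalue, embedded or otherwise.

The proof of (B) uses a coercivity property established with numerical help in Ref. [14]. An analytical proof for $|\lambda|>1$ is given in Ref. [15]. No other numerical input enters this paper.

Section 2 states the result and constructs the pulses. Section 3 derives the equation for the small eigenvalues, and section 4 proves the signs of its coefficients. Section 5 completes the stability proof, and section 6 concludes.

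## 2. Two-dimensional localized pulses

Stability must be understood up to the symmetries of Eq. (3), which include the Galilean boost in $X$ noted in Ref. [3]. For $c=(\theta,X_0,Y_0,q)$ put

$$S_cv=e^{i(\theta+qX)}v(X-X_0,Y-Y_0),\qquad c(t)=(\theta-q^2t,\ X_0+2qt,\ Y_0,\ q).$$

If $v(t)$ is a solution, so is $S_{c(t)}v(t)$.

We call a stationary solution $U$ *stable* if there are $C,\alpha>0$ with the following property. Whenever $d=\|v(0)-U\|_{H^2}$ is small enough, $v$ exists for all $t>0$, and for some $|c|\le Cd$,

$$\|S_{c(t)}^{-1}v(t)-U\|_{H^2}\le Cd\,e^{-\alpha t}.\tag{4}$$

No symmetry of the perturbation is assumed. We call $U$ *unstable* if its linearization has an eigenvalue with positive real part.

**Theorem.** *Let $b_1(f)$ and $b_2$ be given by Eqs. (14) and (15) below. Then $b_2$ is a positive constant, and $b_1$ is a quadratic polynomial with $b_1(0)>0$ and exactly one positive root $f_*$.*

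*Let $\eta$ range over a compact interval in $(0,2)$ with $1$ in its interior, and $f$ over a compact subset of $(0,\infty)\setminus\{f_*\}$. For all sufficiently small $\epsilon>0$ the following hold.*

*(i) Equation (1), with the parameters (2), has a branch of exponentially localized pulses $v=U=Q+O(\epsilon)$, on which*

$$\gamma_2=\frac{\epsilon^2}{P}\,\mu(\eta),\qquad \mu=\eta(2-\eta)+O(\epsilon^2).\tag{5}$$

*The branch has exactly one fold, at $\eta_F=1+O(\epsilon^2)$.*

*(ii) If $f<f_*$, there is $\eta_H<\eta_F$ such that the pulse is stable for $\eta_H<\eta<\eta_F$ and unstable for $\eta\notin[\eta_H,\eta_F]$. At $\eta_H$, a pair of simple eigenvalues $\pm4i\epsilon\sqrt{b_1/V}+O(\epsilon^2)$ crosses the imaginary axis transversally. The stable pulses occupy the interval $\gamma_H<\gamma_2<\gamma_F$, where*

$$\gamma_F=\frac{\epsilon^2}P+O(\epsilon^4),\qquad \gamma_F-\gamma_H=\frac{\epsilon^6}{P}\left(\frac{8b_1b_2}{NV}\right)^2+O(\epsilon^7).\tag{6}$$

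*(iii) If $f>f_*$, every pulse of the branch is unstable.*

In the original parameters, $f<f_*$ means $\beta\gamma_1>1/4+1/f_*$.

To prove (i), we solve $\mathcal F(U)=0$, $\langle U,iQ\rangle=0$ for the unknowns $(U,\epsilon h)$, with $U$ even in $X$ and $Y$. We regard $\mathcal F$ as a map from $H^4$ to $H^2$, both with the weight $\exp(\frac12\sqrt{1+r^2})$. At $\epsilon=0$, the derivative at $(Q,0)$ is

$$(v_1+iv_2,\ e)\mapsto\left(L_-v_2-eQ^5-iL_+v_1,\ \langle v_2,Q\rangle\right).$$

It is invertible by (A) and the Fredholm alternative, since $\langle Q^5,Q\rangle\ne0$. The implicit function theorem gives a locally unique solution, analytic in $(\epsilon,\eta,f)$.

The problem is invariant under $(\epsilon,U,\epsilon h)\to(-\epsilon,\bar U,-\epsilon h)$. Hence $h$ is even in $\epsilon$, and

$$U=Q+i\epsilon W+\epsilon^2A+O(\epsilon^3)$$

with real $W,A$. The first two orders give

$$L_-W=-\mathcal DQ,\qquad L_+A=QW^2+\mathcal DW,\tag{7}$$

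$$\mathcal D=f\partial_Y^2-\eta+(1+f/4)Q^2-h_0Q^4 ,$$

where $h_0=h|_{\epsilon=0}$. The solvability condition $\langle Q,\mathcal DQ\rangle=0$ yields $h_0=(2-\eta)/P$.

Since $\mu=P\eta h$, Eq. (5) follows, together with its derivatives in $\eta$. In particular $\mu_{\eta\eta}=-2+O(\epsilon^2)$, which proves (i). The slope

$$m\equiv\mu_\eta$$

can serve as a coordinate on the branch. It is positive for the narrower pulses, $\eta<\eta_F$.

We will also need the power of the pulse. By Eq. (7) and $L_+\Lambda Q=-2Q$,

$$\|U\|^2=N+\epsilon^2M+O(\epsilon^4),\qquad M=\|W\|^2-\langle\Lambda Q,\ QW^2+\mathcal DW\rangle.\tag{8}$$

## 3. Small eigenvalues of the pulse

The linearization $\mathcal A=\mathcal F'(U)$ preserves parity in $X$ and $Y$, and $\mathcal A-\mathcal A_0=O(\epsilon)$ as a map $H^2\to L^2$. In a small fixed disk $|\lambda|<\delta$, its spectrum therefore consists of eight eigenvalues, counted with multiplicity. Four belong to even perturbations, two to those odd in $X$, and two to those odd in $Y$.

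Several identities hold exactly. Phase and translation invariance give $\mathcal A(iU)=\mathcal AU_X=\mathcal AU_Y=0$. For a real polynomial $\varphi$,

$$\mathcal A(i\varphi U)=-[\Delta,\varphi]U+i\epsilon f[\partial_Y^2,\varphi]U.\tag{9}$$

Applying $k\partial_k=-\eta\partial_\eta$ to the stationary form of Eq. (1) along the branch gives

$$\mathcal AZ_1=iU-\frac{\epsilon m}P|U|^4U,\qquad Z_1=\tfrac12\Lambda U-\eta U_\eta.\tag{10}$$

Finally, differentiating $\langle v,\mathcal F(v)\rangle=\epsilon\langle v,\mathcal N(v)\rangle$ at $v=U$ gives

$$\langle U,\mathcal Av\rangle=\epsilon\langle G,v\rangle,\qquad G=2\left[fU_{YY}-\eta U+(2+f/2)|U|^2U-3h|U|^4U\right].\tag{11}$$

**Even perturbations.** We use the standard bordering reduction [16]. The four-step Jordan chain that enters it is familiar from conservative solitons at their stability threshold [17]. By (A), for small $\lambda,\epsilon$ the system

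$$(\mathcal A-\lambda)v+eQ=w,\qquad\langle iQ,v\rangle=n$$

has a unique even solution $(v,e)$. Write $e=\Pi(w)+e_0(\lambda)n$. The eigenvalues are the zeros of the analytic function $e_0$, with their algebraic multiplicities. At $\lambda=\epsilon=0$ we have $N\Pi=\langle Q,\cdot\rangle$, so

$$N\Pi=\langle U,\cdot\rangle+O(|\lambda|+\epsilon).$$

Define an even real function $R$ by $L_+R=\eta W_\eta-\frac f2\Lambda_YQ$, and put

$$Z_2=-\tfrac i8r^2U+\epsilon R,\qquad Z_3=\tfrac18\rho .$$

Equation (9) gives $\mathcal A(-\frac i8r^2U)=\frac12\Lambda U-\frac i2\epsilon f\Lambda_YU$. Consequently $\mathcal AZ_2-Z_1=O(\epsilon^2)$, while $\mathcal AZ_3-Z_2=O(\epsilon)$. The trial function $\tilde v=iU+\lambda Z_1+\lambda^2Z_2+\lambda^3Z_3$ has the residual

$$\mathcal R=(\mathcal A-\lambda)\tilde v=-\frac{\lambda\epsilon m}P|U|^4U+\lambda^2(\mathcal AZ_2-Z_1)+\lambda^3(\mathcal AZ_3-Z_2)-\lambda^4Z_3 .$$

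Substituting $(v,e)=(\tilde v,0)$ in the bordered system gives $e_0\langle iQ,\tilde v\rangle=-\Pi(\mathcal R)$, and $\langle iQ,\tilde v\rangle$ is close to $N$. The even eigenvalues are thus the zeros of $\lambda D(\lambda)\equiv-N\Pi(\mathcal R)$. Evaluating $\langle U,\mathcal R\rangle$ by Eq. (11), we obtain

$$D=\frac V{16}\lambda^3+\epsilon b_2\lambda^2+\epsilon^2b_1\lambda+\epsilon Nm+O\Big((|\lambda|+\epsilon)\big(|\lambda|^3+\epsilon^2|\lambda|+\epsilon|m|\big)\Big).\tag{12}$$

The coefficients are defined by

$$\langle U,Z_1\rangle-\epsilon\langle G,Z_2\rangle=\epsilon^2b_1+O(\epsilon^3),\qquad \langle U,Z_2\rangle-\epsilon\langle G,Z_3\rangle=\epsilon b_2+O(\epsilon^2).\tag{13}$$

The left-hand sides have the stated orders. Indeed, $\langle U,Z_1\rangle=-\frac\eta2\partial_\eta\|U\|^2$ and $\langle U,Z_2\rangle=\epsilon\langle U,R\rangle$. Moreover, by Eq. (7) and $L_-(Y^2Q)=-4\Lambda_YQ$,

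$$\begin{aligned}\langle G,-\tfrac i8r^2U\rangle&=\tfrac f2\int Y\,\mathrm{Im}(\bar UU_Y)=-\epsilon f\langle W,\Lambda_YQ\rangle+O(\epsilon^3)\\&=-\tfrac{\epsilon f}4\langle\mathcal DQ,Y^2Q\rangle+O(\epsilon^3).\end{aligned}$$

The coefficients are smooth in $\eta$, and only their values at $\eta=1$ will matter. From now on $b_1,b_2$ denote these values. Let $\chi$ be the decaying radial solution of

$$L_+\chi=-Q+2Q^3-3Q^5/P .$$

At $\eta=1$ and $\epsilon=0$ we have $G=L_+(2\chi-f\Lambda_YQ)$, because $L_+\Lambda_YQ=-2Q_{YY}-Q^3$. Equation (13) then yields

$$b_1=-\tfrac12M_\eta+\tfrac f4\langle\mathcal DQ,Y^2Q\rangle-\left\langle2\chi-f\Lambda_YQ,\ W_\eta-\tfrac f2\Lambda_YQ\right\rangle,\tag{14}$$

$$b_2=-\tfrac12\left\langle\Lambda Q,\ W_\eta-\tfrac f2\Lambda_YQ\right\rangle-\tfrac18\left\langle2\chi-f\Lambda_YQ,\ r^2Q\right\rangle.\tag{15}$$

**Odd perturbations.** By Eq. (9), $\mathcal A(iXU)=-2U_X$. Both eigenvalues odd in $X$ therefore remain at zero.

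For perturbations odd in $Y$, we border with $iQ_Y$ in place of $Q$, and with $Q_Y$ in place of $iQ$. The trial function $U_Y-\frac\lambda2iYU$ has the residual $-\lambda\epsilon f\,iU_Y+\frac{\lambda^2}2iYU$. Pairing it with $iQ_Y$ gives

$$\lambda\left[\lambda+2\epsilon f+O\big((|\lambda|+\epsilon)^2\big)\right]=0 .$$

The two eigenvalues are $0$ and $-2\epsilon f+O(\epsilon^2)$.

## 4. Signs of the coefficients

**Dependence on the filtering.** Multiplying the equation for $Q$ by $r^2Q$ and by $r^3Q'$, and integrating over the plane, gives

$$K\equiv\int r^2Q'^2=N+\tfrac12V,\qquad\int r^2Q^4=\tfrac32V-N .$$

Thus $\langle\Lambda Q,\Lambda_YQ\rangle=\frac12(K-N)=V/4$, while $\langle\Lambda_YQ,r^2Q\rangle=-V/2$. Since $W_\eta$ does not depend on $f$, the terms with $f$ cancel in Eq. (15).

Both $W$ and $\mathcal D$ are affine in $(\eta,f)$. Hence $M_\eta$ is affine in $f$, and $b_1$ is quadratic. Angular averaging gives $\langle Q_{YY},Y^2Q\rangle=N-\frac38K$ and $\|\Lambda_YQ\|^2=\frac38K-\frac14N$. The coefficient of $f^2$ in $b_1$ is therefore

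$$\tfrac14\left\langle Q_{YY}+\tfrac14Q^3,\ Y^2Q\right\rangle-\tfrac12\|\Lambda_YQ\|^2=-\tfrac1{16}\int r^2Q^4<0 .$$

It remains to prove that $b_1$ and $b_2$ are positive at $f=0$.

**Radial form of the coefficients.** Introduce

$$s=Q^2,\qquad p=-Q'/Q,\qquad \ell=rp,\qquad\omega=p/r,$$

so that $s'=-2ps$ and $\Lambda Q=(1-\ell)Q$. Define functions $a,j$, regular at the origin, by

$$(rsa)'=r(s^2-2s),\qquad (rsj)'=r(s^3/P-s).\tag{16}$$

Each right-hand side has zero integral over $(0,\infty)$ and changes sign once, from plus to minus. Hence $a,j>0$. By l'Hôpital's rule, $a\to1$ and $j\to\frac12$ as $r\to\infty$.

For $f=0$, write $W=Q\phi$ and $W_\eta=Q\psi$. Equation (7) becomes $\nabla\cdot(s\nabla\phi)=Q\mathcal DQ$, so

$$\phi'=a-(2-\eta)j,\qquad\psi'=j .$$

We have $\nabla\cdot(s\nabla\ell)=QL_-\Lambda Q=-2s+2s^2(1-\ell)$. Two integrations by parts then give

$$-\langle\Lambda Q,\mathcal DW\rangle=-\int(1-\ell)\phi\,\nabla\cdot(s\nabla\phi)=\int s(1-\ell)\phi'^2+\int\phi^2\left[s^2(1-\ell)-s\right].$$

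The last integral cancels the other terms of Eq. (8), leaving $M=\int s(1-\ell)\phi'^2$. Using also $2rs(1-\ell)=(r^2s)'$, we arrive at

$$b_1(0)=-\int s(1-\ell)\,j(a-j)-2\langle\chi,Q\psi\rangle,\qquad b_2=\tfrac14\int rsj-\tfrac14\langle\chi,r^2Q\rangle .$$

It therefore suffices to prove

$$\int s(1-\ell)\,j(a-j)<0,\tag{17}$$

$$\langle\chi,Q\psi\rangle\le0,\qquad\langle\chi,r^2Q\rangle\le0.\tag{18}$$

**Monotonicity properties of the Townes soliton.** With $g=p^2+s-1$, the equation for $Q$ gives

$$p'=g-\omega,\qquad\ell'=rg,\qquad r\omega'=g-2\omega,\qquad g'=2p(p^2-\omega-1).$$

Wherever $p^2-\omega-1\ge0$, we have $p>1$, $p>1/r$ and $p'>0$, and hence

$$(p^2-\omega-1)'=(2p-1/r)p'+p/r^2>0 .$$

These inequalities would then persist for all larger $r$, contradicting $p\to1$. So $g$ decreases strictly to $0$. It follows that $\ell$ *increases* from $0$ to $\infty$. Also $2\omega=2r^{-2}\int_0^rg(\xi)\,\xi\,d\xi>g$, so $\omega$ *decreases*.

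Next, $\Xi=g+p^2-2\omega$ satisfies

$$(r^2s\,\Xi)'=2r^2ps(\omega-1).$$

The function $r^2s\Xi$ vanishes at both ends, and its derivative can change sign only from plus to minus. Thus $\Xi>0$. Since $(\ln(\omega/Q))'=\Xi/p$ and $p^2=\ell\omega$, this means that

$$\omega/Q\ \text{ increases},\qquad s>1+2\omega(1-\ell).\tag{19}$$

Finally, $E=Q'^2-s+s^2/2$ obeys $E'=\omega s'$ and $(r^2E)'=r(s^2-2s)$. The first relation gives $E=\int_r^\infty\omega|s'|\,d\xi<\omega s$, and the second gives $a=rE/s$. Therefore

$$a=r(p^2-1+s/2)<\ell.\tag{20}$$

Let $r_0$ be the point where $\ell=1$. Equation (20) shows that $a<1$ on $(0,r_0]$ and that $s(r_0)<2$.

We will twice use an elementary *ratio rule*. Let $F_1,F_2>0$ vanish at $0$ and $\infty$. If $F_1/F_2$ increases between two points, then for some $c>0$ the function $F_1-cF_2$ is negative at the first and positive at the second. Its derivative must then take the successive signs $-,+,-$. Likewise, a decrease of $F_1/F_2$ forces the signs $+,-,+$.

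**Proof of (17).** We first show that $a'>0$ wherever $a<1$. By Eqs. (16) and (20),

$$a'=s-2+(2p-1/r)a=(2p+1/r)a-2p^2 .$$

At a critical point of $a$, these relations give

$$\omega=\frac{a^2(2\ell+1)^2}{4\ell^3},\qquad s=2-\frac{2\omega\ell(2\ell-1)}{2\ell+1}.\tag{21}$$

Differentiating the first expression for $a'$ gives, at the same point,

$$a''=\frac{2pB}{2\ell+1},\qquad B=\omega(2\ell^2-2\ell+1)-2\ell-s .$$

If $2\ell^2\le1$, Eq. (19) yields $B<\omega(2\ell^2-1)-2\ell-1<0$. If $2\ell^2>1$ and $a\le1$, Eq. (21) yields

$$B=2(\ell+1)(a^2-1)+\frac{a^2(1-2\ell^2)}{4\ell^3}<0 .$$

So $a''<0$ at every critical point with $a\le1$.

Suppose that $a(r_1)<1$ and $a'(r_1)\le0$. Since $a\to1$, the minimum of $a$ on $[r_1,\infty)$ would be attained at a critical point with $a<1$ and $a''\ge0$, which is impossible. This proves the claim, and it follows that $a-a(r_0)$ has the sign of $r-r_0$. Because $\int s(1-\ell)=0$,

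$$\int s(1-\ell)a^2=\int s(1-\ell)\left[a^2-a(r_0)^2\right]<0.\tag{22}$$

Now $(rsj-c\,rsa)'=rs[s^2/P-1-c(s-2)]$. The bracket is convex in $s$, so it cannot take the signs $-,+,-$. By the ratio rule, $j/a$ is nonincreasing, and its limit is $\frac12$. Hence

$$\Gamma=\frac ja\left(1-\frac ja\right)$$

is nondecreasing. It is positive at $r_0$, because

$$rs(a-j)\Big|_{r_0}=\int_{r_0}^\infty\left(s-s^2+\frac{s^3}P\right)r\,dr>\int_0^{s(r_0)}\frac{1-s}{2\omega}\,ds\ge0 .$$

The last step is Chebyshev's integral inequality: both $1-s$ and $1/\omega$ decrease with $s$, and $s(r_0)<2$. Using Eq. (22), we conclude that

$$\int s(1-\ell)\,j(a-j)=\int s(1-\ell)a^2\,\Gamma\le\Gamma(r_0)\int s(1-\ell)a^2<0 .$$

**Proof of (18).** We show first that $r^2$ and $\psi$ are convex functions of $s$. For $r^2$ this follows from $d(r^2)/ds=-1/(\omega s)$.

For $\psi$ we have $d\psi/ds=-j/(2ps)$, so we need $j/(ps)$ to be nondecreasing in $r$. One finds $(rsj-c\,rps^2)'=rs\,\Theta$, where

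$$\Theta=\frac{s^2}P-1+c\left(4s+3E-\frac52s^2\right),\qquad\frac1s\frac{d\Theta}{ds}=\frac2P-5c+c\,\frac{4+3\omega}s .$$

By Eq. (19), the last expression decreases with $s$. Thus $d\Theta/ds$ can change sign only from plus to minus, and $\Theta$ cannot take the signs $+,-,+$. The ratio rule gives the convexity of $\psi$.

We next find the sign pattern of $y=\chi/Q$. Pairing the equation for $\chi$ with $\Lambda Q$ and with $Q$, and using $\langle Q^3,\Lambda Q\rangle=N$ and $\langle Q^5,\Lambda Q\rangle=\frac23PN$, gives

$$\int sy=\int s^2y=0.\tag{23}$$

With $F=rsy'$, the equation for $\chi$ reads

$$-\frac{F'}{rs^2}-2y=2-\frac1s-\frac{3s}P .$$

Since $sy=Q\chi\to0$, we have $F'>0$ for large $r$. As $F\to0$, it follows that $F<0$ there. Differentiation gives

$$\mathcal MF\equiv-\left(\frac{F'}{rs^2}\right)'-\frac{2F}{rs}=2p\left(\frac{3s}P-\frac1s\right),$$

whose right-hand side can change sign only from plus to minus. The same calculation applied to $L_+\Lambda Q=-2Q$ shows that $H=rs\ell'>0$ satisfies $\mathcal MH=4p/s>0$.

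On any bounded nodal interval $(r_1,r_2)$ of $F$,

$$\int_{r_1}^{r_2}(H\mathcal MF-F\mathcal MH)\,dr=-\left[\frac{HF'}{rs^2}\right]_{r_1}^{r_2}.$$

If $r_1=0$, that endpoint contributes nothing, because $F,H=O(r^2)$. Comparing the signs of the two sides excludes a nodal interval on which $F<0$ and $\mathcal MF\ge0$. It also excludes one on which $F>0$ and $\mathcal MF\le0$.

If a negative nodal interval preceded a positive one, both would be bounded, and one of them would be of an excluded type. So $y'$ never passes from negative to positive values, and the set $\{y>0\}$ is an interval $(r_-,r_+)$.

This interval is nonempty by Eq. (23). It cannot reach $0$ or $\infty$. Otherwise $y$ would change sign at a single point $r_*$, and $\int sy\,[s-s(r_*)]$ would be nonzero, contrary to Eq. (23).

Let $\Psi$ be $r^2$ or $\psi$, and let $\Psi_0$ be the affine function of $s$ that agrees with it at $r_\pm$. By convexity, $\Psi-\Psi_0\le0$ on $(r_-,r_+)$ and $\Psi-\Psi_0\ge0$ outside. Equation (23) now gives

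$$\langle\chi,Q\Psi\rangle=\int sy\,(\Psi-\Psi_0)\le0 .$$

This proves (18). Hence $b_2>0$ and $b_1(0)>0$, and $b_1$ has exactly one positive root $f_*$, beyond which it is negative.

## 5. The stability region

**Roots of the characteristic equation.** Put $\sigma=m/\epsilon^2$. For large $|\sigma|$ we set $\lambda=|\epsilon m|^{1/3}\nu$ in Eq. (12) and obtain, for bounded $\nu$,

$$\frac D{|\epsilon m|}=\frac V{16}\nu^3\pm N+O\left(|\sigma|^{-1/3}+\epsilon^{1/3}\right).$$

For either sign, Rouché's theorem gives a root with positive real part. The pulse is thus unstable whenever $|\sigma|$ exceeds a fixed constant.

For bounded $\sigma$ we have $\eta=1+O(\epsilon^2)$. With $\lambda=\epsilon\nu$,

$$\epsilon^{-3}D=\frac V{16}\nu^3+b_2\nu^2+b_1\nu+N\sigma+O(\epsilon).\tag{24}$$

The left-hand side is analytic in $(\nu,\sigma,f,\epsilon)$, including $\epsilon=0$. Its three roots account for all the zeros of $D$ in $|\lambda|<\delta$.

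If $f>f_*$, the limiting cubic has a negative coefficient, and hence a root with positive real part for every $\sigma$. This proves (iii).

Let $f<f_*$. By the Routh-Hurwitz criterion, the limiting cubic has all its roots in the left half-plane exactly when

$$0<\sigma<\sigma_H=\frac{16b_1b_2}{NV}.$$

Outside the closure of this interval it has a root in the right half-plane. A simple root moves according to

$$\frac{d\nu}{d\sigma}=-\frac N{3V\nu^2/16+2b_2\nu+b_1}.$$

At $\sigma=0$, $\nu=0$, this equals $-N/b_1<0$. At $\sigma=\sigma_H$, $\nu=\pm4i\sqrt{b_1/V}$, it equals $N/(2b_1-2b_2\nu)$, which has positive real part.

Both crossings are simple and transversal, so each persists uniquely for small $\epsilon$. The first stays exactly at the fold, since $D(0)=0$ when $m=0$. The second lies at $\sigma_H+O(\epsilon)$ and defines $\eta_H$. Equation (6) follows from $\mu(\eta_F)-\mu(\eta)=\frac14m^2\,[1+O(\epsilon^2)]$.

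**The remaining spectrum.** We show that for small $\epsilon$ there is no spectrum in

$$\Omega=\{\mathrm{Re}\,\lambda\ge-\epsilon\eta/2,\quad|\lambda|\ge\delta\}.$$

In the variables $(v,\bar v)$, the operator $\mathcal A$ is the sum of a matrix potential of size $O(e^{-r})$ and the diagonal operator formed by

$$\mathcal B=i\partial_X^2+(i+\epsilon f)\partial_Y^2-i-\epsilon\eta$$

and its conjugate. Let $\zeta=\lambda+i+\epsilon\eta$. For $\mathrm{Re}\,\zeta>0$, the resolvent $(\lambda-\mathcal B)^{-1}$ has norm at most $1/\mathrm{Re}\,\zeta$. It is the convolution with

$$\frac1{2\pi\sqrt i\sqrt{i+\epsilon f}}\,K_0\!\left(\sqrt\zeta\,\sqrt{\frac{X^2}i+\frac{Y^2}{i+\epsilon f}}\right),$$

where $K_0$ is the modified Bessel function. Since $|K_0(\xi)|\le C|\xi|^{-1/2}$ for $\mathrm{Re}\,\xi\ge0$, the Hilbert-Schmidt norm of $e^{-r/2}(\lambda-\mathcal B)^{-1}e^{-r/2}$ is $O(|\zeta|^{-1/4})$, uniformly in $\epsilon$.

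A Neumann series now shows that $\lambda-\mathcal A$ is invertible for $\lambda\in\Omega$ with $|\lambda|\ge C_0$, where $C_0$ does not depend on $\epsilon$. For each fixed $\epsilon$ the inverse is uniformly bounded there. By the analytic Fredholm theorem, any other spectrum in $\mathrm{Re}\,\lambda>-\epsilon\eta$ consists of isolated eigenvalues.

Suppose that $\epsilon_n\to0$ and that $\lambda_n\in\Omega$ are eigenvalues, with eigenfunctions normalized by $\|v_n\|_{H^1}=1$. The $\lambda_n$ are bounded, so the $v_n$ are bounded in $H^2$. Any nonzero weak limit would be an eigenfunction of $\mathcal A_0$ with a nonzero eigenvalue, contrary to (B). Hence $v_n\to0$ in $H^1_{\rm loc}$.

Write

$$\mathcal A=-i\mathcal H+\epsilon(f\partial_Y^2-\eta+\mathcal K),\qquad\mathcal H=\mathrm{diag}(L_+,L_-),$$

where the matrix potential $\mathcal K$ is $O(e^{-r})$ uniformly in $\epsilon$. Taking the Hermitian product of the eigenvalue equation with $\mathcal Hv_n$ gives

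$$\left(\frac{\mathrm{Re}\,\lambda_n}{\epsilon_n}+\eta\right)(v_n,\mathcal Hv_n)=\mathrm{Re}\,(f\partial_Y^2v_n+\mathcal Kv_n,\ \mathcal Hv_n)=-f\|\partial_Yv_n\|_{H^1}^2+o(1).$$

Since $(v_n,\mathcal Hv_n)\to1$, the left-hand side is at least $\eta/2+o(1)$, a contradiction. The argument allows $\eta$ and $f$ to vary with $n$, so the conclusion is uniform in them.

**Nonlinear stability.** Fix parameters with $f<f_*$ and $\eta_H<\eta<\eta_F$. The only spectrum of $\mathcal A$ in $\mathrm{Re}\,\lambda\ge0$ is $\lambda=0$. Its generalized eigenspace is spanned by $iU,U_X,U_Y,iXU$, which is the tangent space to the orbit $\{S_cU\}$.

On the complementary spectral subspace, the resolvent is bounded in the right half-plane. By the Gearhart-Prüss theorem [18], $e^{t\mathcal A}$ decays exponentially there in $L^2$, and hence also in $H^2$, the domain of $\mathcal A$. Choose $T$ so that its $H^2$ operator norm at $t=T$ is at most $1/4$.

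Since $H^2$ is an algebra, the flow $\Phi_t$ of Eq. (3) is smooth near $U$ for $0\le t\le T$. The map $c\mapsto S_cU$ is smooth because $U$ is localized, and $S_c$ has norm $1+O(|q|)$ on $H^2$. For small $w$,

$$\Phi_T(U+w)=U+e^{T\mathcal A}w+O(\|w\|^2).$$

Absorbing the tangential part of $e^{T\mathcal A}w$ into a symmetry, we get

$$\Phi_T(U+w)=S_{c_1}(U+w_1),\qquad|c_1|\le C\|w\|,\qquad\|w_1\|\le\tfrac12\|w\| .$$

We iterate this step, using $\Phi_tS_c=S_{c(t)}\Phi_t$. The solution is global, and

$$v(nT)=S_{c_1((n-1)T)}\cdots S_{c_n(0)}(U+w_n),\qquad|c_n|+\|w_n\|\le C2^{-n}d .$$

The map $c\mapsto c(t)$ is an automorphism of the symmetry group, and $|c_n(-nT)|\le Cn2^{-n}d$. The parameters of the product $S_{c_1(-T)}S_{c_2(-2T)}\cdots$ therefore converge to some $c=O(d)$.

The first $n$ factors of $S_{c(nT)}$ are those in the formula for $v(nT)$. The remaining factors have total parameter $O(2^{-n}d)$. This gives Eq. (4) at $t=nT$, and smoothness of the flow extends it to intermediate times. The proof of the theorem is complete.

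## 6. Conclusion

We have proved that the diffractive-diffusive model of Ref. [3] supports fully localized pulses that attract all nearby inputs, up to symmetries. They exist at arbitrarily weak gain, without quintic refraction, spatial diffusion or a trapping potential. The stabilization comes from the terms $b_1$ and $b_2$ of the characteristic equation, which account for the distortion of the soliton by gain and loss and become decisive near the fold. For pulses on the Townes branch, both borders of the stability region are given by Eq. (6). In the weak-gain limit, the region is present for $\beta\gamma_1>1/4+1/f_*$ and absent for $1/4<\beta\gamma_1<1/4+1/f_*$.

This region is narrow and lies at large anomalous dispersion, away from the parameters simulated in Ref. [3]. The theorem does not cover the pulses observed there at $\beta=0$, whose rigorous construction remains open.
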